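# Lowest-Landau-level scaling in superconductors beyond the Hartree approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The three-dimensional Ginzburg-Landau-Wilson model of a superconductor in a uniform field $B$ is studied with the higher Landau levels retained, using neither a Hartree approximation nor a loop expansion. Lowest-Landau-level (LLL) scaling of the free energy is proved to be asymptotically exact at high fields. The error bound is uniform in the volume and in the ultraviolet cutoff, and holds on both sides of the upper critical field line, whatever the state of the vortices. Once $T_{c2}(B)$ includes a shift proportional to $B^{1/2}$, the leading violation of scaling is exactly of order $B^{-1/3}$. Its amplitude is a strictly positive six-point function of the LLL model. This term is missing from the Hartree approximation and cannot be absorbed into the parameters of the LLL model.

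## 1. Introduction

Near the upper critical field of a type-II superconductor, the order parameter is commonly assumed to fluctuate only within the lowest Landau level. Thermodynamic functions then scale with the single variable $(T-T_{c2}(B))/B^{2/3}$.$^{1,2}$ In the cuprates, however, fluctuations mix Landau levels at laboratory fields, and measurements on YBaCuO have been taken as evidence both for LLL scaling$^{3}$ and for critical-point scaling of the three-dimensional XY type.$^{4}$

Lawrie$^{5}$ examined this competition in a Hartree approximation. He found LLL scaling in a wedge around the $H_{c2}(T)$ line, beginning at 10 to 100 T in YBaCuO. He could not decide whether it survives where the order parameter is appreciable, and he offered the crossover to LLL behaviour in the exact theory only as a speculation. The low-field side was later treated by the renormalization group,$^{6,7}$ but Lee and Lawrie$^{7}$ noted that the onset of LLL scaling still could not be estimated reliably.

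On the high-field side, self-consistent gaussian theories have been worked out with all Landau levels included.$^{8,9}$ Tešanović and Andreev$^{10}$ and Ikeda$^{11}$ have treated the higher levels as renormalizing the parameters of the LLL model. The closest work to ours is that of Li and Rosenstein,$^{12,13}$ who expanded about the Abrikosov lattice and obtained the higher-level corrections in mean field theory and at one loop. The rigorous reductions to the LLL known to us$^{14,15}$ concern the minimum of the Ginzburg-Landau functional, with no thermal fluctuations. None of these approaches bounds the error near $T_{c2}(B)$, where the fluctuations within the LLL are strongly coupled.

Here we obtain such a bound for the full partition function, and determine the leading correction exactly. The model is defined in section 2 and the results are stated in section 3. Sections 4 and 5 eliminate the higher levels, section 6 bounds the moments of the remaining field, and section 7 completes the proof. The specific heat and the melting line are discussed in section 8, earlier estimates and experiment in section 9, and section 10 gives our conclusions.

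## 2. Model and scaling variable

We use the Hamiltonian of Ref. 5,

$$
{\cal H}=\int d^3x\left[|{\bf D}\phi|^2+t_0|\phi|^2+\tfrac12\lambda|\phi|^4\right],\qquad {\bf D}=\nabla-ie{\bf A},\tag{2.1}
$$

with a fixed uniform field along $z$. Temperature enters only through $t_0$. Put $b=2eB$ and

$$
K=-{\bf D}^2-eB=b\hat n+k^2,\qquad g=\lambda b^{-1/2},\qquad \epsilon=g^{2/3}\propto B^{-1/3},\tag{2.2}
$$

where $\hat n$ is the Landau index and $k=-i\partial_z$. Let $P$ project onto $\hat n=0$, let $Q=1-P$, and write $\phi=\psi+\chi$ with $\psi=P\phi$. The sample is a box with magnetic periodic boundary conditions and volume $V$. Its cross-section is a square of side $Lb^{-1/2}$, with $L^2/4\pi$ an integer, and its length is $L(\epsilon b)^{-1/2}$.

Only the higher levels need a cutoff. Fix a smooth non-increasing function $\sigma$, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. For $\Lambda\ge b^{1/2}$, let $\chi$ be the complex gaussian field with covariance

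$$
G_\Lambda=Q\,\sigma(K/\Lambda^2)/K .\tag{2.3}
$$

Let $\mu$ be the gaussian measure with covariance $P/(k^2+\epsilon b)$. The free energy density $f_L$ is defined by

$$
e^{-Vf_L}=\int d\mu(\psi)\,e^{\epsilon b\int|\psi|^2}\,E_\chi\exp\left\{-\int\left[(t_0+eB)|\phi|^2+\tfrac12\lambda|\phi|^4\right]\right\}.\tag{2.4}
$$

This is the regularized partition function of (2.1), with a normalization independent of $t_0$.

Let $I_L$ be the volume average of $G_\Lambda(x,x)$, and $I$ its limit as $L\to\infty$. Our scaling variable is

$$
y=\frac{m}{(\lambda b)^{2/3}}=\frac m{\epsilon b},\qquad m=t_0+eB+2\lambda I-\beta\lambda^2\ln\frac{\Lambda}{b^{1/2}},\qquad\beta=\frac1{8\pi^2}.\tag{2.5}
$$

To exhibit its field dependence, set $b=1$ and write

$$
I=\frac1{4\pi}\sum_{n\ge1}\left[\frac1{2\sqrt n}-\frac1\Lambda q\!\left(\frac n{\Lambda^2}\right)\right],\qquad q(x)=\int\frac{dk}{2\pi}\,\frac{1-\sigma(x+k^2)}{x+k^2}.
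$$

Replacing the sum by $\int_0^\infty dn$ gives the zero-field value $I_0$. Since $q$ has bounded variation, $I-I_0=\zeta(\frac12)/8\pi+O(1/\Lambda)$, where $\zeta(\frac12)\approx-1.46$. In terms of the field-independent variable $t=t_0+2\lambda I_0-\beta\lambda^2\ln(\Lambda/\lambda)$, and in the original units,

$$
m=t+eB+\frac{\zeta(\frac12)}{4\pi}\lambda b^{1/2}+\beta\lambda^2\ln\frac{b^{1/2}}\lambda+O\!\left(\frac{\lambda b}\Lambda\right).\tag{2.6}
$$

## 3. Accuracy of the lowest Landau level approximation

We pass to *LLL units* by setting $b=1$ and then measuring $z$ in units of $\epsilon^{-1/2}$ and $\psi$ in units of $\epsilon^{-1/4}$. The box becomes a cube of side $L$, and $\mu$ has covariance $P/(k^2+1)$. Throughout, $\|\cdot\|_p^p$ is the volume average of $|\cdot|^p$, and $(u,v)$ is the volume average of ${\rm Re}\,\bar uv$. The letters $C$ and $c$ denote positive constants that depend only on $\sigma$ and on any subscripts shown.

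For a probability measure $\nu$, let $\nu[\cdot]$ denote its expectation and ${\rm Ent}(\nu)$ its relative entropy per unit volume with respect to $\mu$. By the Gibbs variational principle, the LLL model has free energy density

$$
F_L(y)=\min_\nu{\cal F}_y(\nu),\qquad {\cal F}_y(\nu)={\rm Ent}(\nu)+\nu\left[(y-1)\|\psi\|_2^2+\tfrac12\|\psi\|_4^4\right].\tag{3.1}
$$

Put $y_-=\max(-y,0)$. The $F_L$ are concave and lie between $-\frac12(1+y_-)^2$ and $C(1+|y|)$. We may therefore fix a sequence $L\to\infty$ along which they converge to a function $F$, the LLL scaling function. Any such sequence will do.

The correction to scaling involves the sextic functional

$$
{\cal R}(\psi)=(N,\hat n^{-1}QN),\qquad N=N(\psi)=|\psi|^2\psi .\tag{3.2}
$$

Call measures $\nu_L$, defined along a subsequence of our volumes, an *equilibrium sequence* if ${\cal F}_y(\nu_L)\to F(y)$ and each moment $\nu_L[\|\psi\|_p^p]$ stays bounded. Section 6 shows that the Gibbs measures of (3.1) form one. Define

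$$
R(y)=\sup\ \limsup_{L}\ \nu_L[{\cal R}],\tag{3.3}
$$

the supremum being over equilibrium sequences. Thus $R$ is the thermal average of ${\cal R}$ in the LLL model, with the largest value taken if phases coexist.

Our main result is that, for a suitable $f_{0,L}$ independent of temperature,

$$
f_L=f_{0,L}+I_Lm+b(\lambda b)^{1/3}\tilde F_L(y),\tag{3.4}
$$

where $\tilde F_L$ and $\tilde F=\liminf_L\tilde F_L$ have the following properties.

**(A)** *If $\epsilon(1+|y|)\le c$, then for every $\Lambda\ge b^{1/2}$ and all sufficiently large $L$,*

$$
|\tilde F_L(y)-F_L(y)|\le C\left[\epsilon(1+y_-)^3+\epsilon^{3/2}y^2\right].\tag{3.5}
$$

**(B)** *For each real $y$, as $\epsilon\to0$ and $b/\Lambda^2\to0$ in any manner,*

$$
\tilde F(y)=F(y)-\epsilon R(y)+o(\epsilon).\tag{3.6}
$$

**(C)** *$R(y)>0$ for every $y$, and $c|y|^3\le R(y)\le C|y|^3$ for large negative $y$.*

## 4. Propagator and self-energy

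In this section and the next, $b=1$, while $z$ and $\psi$ are not rescaled. Write $\xi=x'-x$, and let $e^{i\vartheta}$ be the phase for parallel transport along the straight line from $x'$ to $x$. The kernel of $P$ in infinite volume is $e^{i\vartheta}(4\pi)^{-1}e^{-\xi_\perp^2/8}\delta(\xi_z)$.

For $h\in C_c^\infty({\mathbb R})$, let $\check h$ be the kernel of $h(-\nabla^2)$. We claim that for $s\ge1$ the kernel of $h(K/s^2)Q$ is

$$
e^{i\vartheta}\left[s^3\check h(s\xi)+O(s\,\omega_s)\right],\qquad \omega_s=(1+s|\xi_z|)^{-4}(1+|\xi_\perp|)^{-4}.\tag{4.1}
$$

Rescaling lengths turns $K/s^2$ into the operator $K$ for the field $b'=s^{-2}$. Fourier transformation of $e^xh(x)$ expresses $h(x)$ as a superposition of functions $e^{-\tau x}$, with ${\rm Re}\,\tau=1$ and a rapidly decreasing weight. By Mehler's formula, $e^{-\tau K}$ has the kernel

$$
e^{i\vartheta}\,\frac{b'}{4\pi(1-e^{-\tau b'})\sqrt{4\pi\tau}}\exp\left[-\frac{\xi_z^2}{4\tau}-\frac{b'}8\coth\frac{\tau b'}2\;\xi_\perp^2\right].
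$$

For $b'\le1$ we have $|1-e^{-\tau b'}|\ge b'/2$ and ${\rm Re}\,b'\coth(\tau b'/2)\ge|\tau|^{-2}$. Hence the factor multiplying $e^{i\vartheta}$, and its $b'$-derivative, are bounded by $C|\tau|^Ce^{-c|\xi|^2/|\tau|^2}$. Integrating over $\tau$ and undoing the rescaling gives $s^3\check h(s\xi)+O(s(1+s|\xi|)^{-8})$ for $h(K/s^2)$. The term $h(k^2/s^2)P$ to be subtracted has kernel $O(s\omega_s)$, and (4.1) follows.

By the Schur norm of a kernel we mean the supremum of the integrals of its modulus over either argument. It bounds the operator on every $L^p$. By (4.1), $h(K/s^2)Q$ has Schur norm bounded uniformly in $s$. The same holds in the box, where kernels are sums over images.

Let $G_s$ be (2.3) with cutoff $s\le\Lambda$, and let a dot denote $\partial_s$. Then $G_1=0$ and $\dot G_s=s^{-3}h(K/s^2)Q$ with $h=-2\sigma'$. Thus $\dot G_s$ has Schur norm $O(s^{-3})$, and $|G_s(x,x')|\le Cs$.

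We shall need the two-loop self-energy, the operator $\Sigma_s$ with kernel $2\partial_s(|G_s|^2G_s)$. For $L$ large enough, it satisfies

$$
\|(\Sigma_s-\beta/s)Y\|_2\le Cs^{-5/4}\|Y\|_*,\qquad \|Y\|_*=\|(1+K)^{1/8}Y\|_2 .\tag{4.2}
$$

To prove this, let ${\cal G}$ be the kernel of $\sigma(-\nabla^2)/(-\nabla^2)$. It is bounded and approaches $1/4\pi|\xi|$ rapidly at infinity. Integrating (4.1) over $s$ gives $G_s=e^{i\vartheta}[s{\cal G}(s\xi)+O(1)]$. The kernel of $\Sigma_s$ is therefore $e^{i\vartheta}$ times

$$
2\partial_s[s^3{\cal G}(s\xi)^3]=6s^2{\cal G}(s\xi)^2\check h(s\xi),\tag{4.3}
$$

up to an error $O(s|\check h(s\xi)|+s^{-2}(1+|\xi|^{-2})\omega_s)$, whose Schur norm is $O(s^{-2})$. Cross terms between images in the box vanish as $L\to\infty$ at fixed $\Lambda$.

The integral of (4.3) is $(2/s)\int\nabla\cdot(\xi{\cal G}^3)\,d^3\xi=\beta/s$. The corresponding operator is a superposition of the transports $e^{\xi\cdot{\bf D}}$ with weight (4.3). Now $\|(e^{\xi\cdot{\bf D}}-1)Y\|_2$ is bounded both by $2\|Y\|_2$ and by $|\xi|\,\|(1+K)^{1/2}Y\|_2$. By interpolation it is at most $C|\xi|^{1/4}\|Y\|_*$, which gives (4.2).

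## 5. Elimination of the higher Landau levels

We adapt the variational method devised by Barashkov and Gubinelli$^{16}$ for the zero-field $\phi^4$ theory. The shift of the control in (5.4) is modelled on theirs. In place of their paraproduct estimates we use conditional expectations, which require no translation invariance.

Let colons denote Wick ordering with respect to $G_\Lambda$. Up to a term independent of $\phi$ and $t_0$, the integrand in the last exponent of (2.4) is

$$
\tfrac g2:\!|\phi|^4\!:+(m+\gamma+\gamma_1):\!|\phi|^2\!:+\,mG_\Lambda(x,x),
$$

where $\gamma=\beta g^2\ln\Lambda$ and $\gamma_1=2g(G_\Lambda(x,x)-I)$. We take $g\le1$, and $L$ so large that $|\gamma_1|\le g^2$. For fixed $\psi$, the quantity to be estimated is

$$
{\cal V}(\psi)=-V^{-1}\ln E_\chi\exp\left\{-\int\left[\tfrac g2:\!|\phi|^4\!:+(\gamma+\gamma_1):\!|\phi|^2\!:+\,m:\!|\chi|^2\!:\right]\right\}.\tag{5.1}
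$$

*Variational formula.* Let $s$ run over $[1,4\Lambda]$, with $G_s=G_\Lambda$ for $s\ge\Lambda$, and put $J_s=\dot G_s^{1/2}$. Let $W_s=\int_1^sJ_r\,d{\sf B}_r$, where ${\sf B}$ consists of a standard complex Brownian motion for each of the finitely many modes of $\chi$. Omission of the subscript $s$ denotes the final value, so $W$ has the law of $\chi$. For a polynomial ${\cal P}$ bounded below, the Boué-Dupuis formula$^{17}$ states that

$$
-\ln Ee^{-{\cal P}(W)}=\inf_uE\left[{\cal P}(W+Z)+\int ds\int d^3x\,|u_s|^2\right],\qquad Z_s=\int_1^sJ_ru_r\,dr,
$$

the infimum being over adapted controls $u$. For the rest of this section, norms and inner products include the expectation $E$.

Define the martingales

$$
W^{(3)}_s=\,:\!|W_s|^2W_s\!:\,,\qquad M_sY=2:\!|W_s|^2\!:Y+W_s^2\bar Y .
$$

The real-linear map $M_s$ is symmetric. We have $\|W_s\|_p\le C_ps^{1/2}$, $\|M_s\|_p\le Cps$ and $\|W_s^{(3)}\|_p\le C_ps^{3/2}$. With $Y=\psi+Z$, expansion of the Wick powers gives ${\cal V}=\inf_u{\cal J}$, where

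$$
\begin{aligned}
{\cal J}={}&\tfrac g2\|Y\|_4^4+2g(W^{(3)},Z)+g(Y,MY)+2g(W,N(Y))\\
&+\gamma\left[2(W,Y)+\|Y\|_2^2\right]+\int\|u_s\|_2^2\,ds+{\cal J}_1,\\
{\cal J}_1={}&m\left[2(W,Z)+\|Z\|_2^2\right]+2(\gamma_1W,Z)+(\gamma_1Y,Y).
\end{aligned}\tag{5.2}
$$

A control of finite cost has $u\in L^2$ and $Y\in L^4$, which justifies the manipulations below.

Put $\theta_s=\sigma(8K/s^2)Q$. Then $\theta_sJ_r=0$ for $r\ge s/2$, and $\theta_sJ_r=J_r$ for $r\le s/4$. The process $Y_s=\psi+\theta_sZ$ is therefore adapted, and runs from $\psi$ to $Y$. Since $M$ has mean zero, $(Y,MY)=2\int(MY_s,\dot Y_s)\,ds$. We substitute $\dot Y_s=\dot Z_s-\partial_s[(1-\theta_s)Z_s]$ and integrate by parts, noting that $(1-\theta_s)Z_s$ vanishes at both ends. The martingale property then gives

$$
(Y,MY)=2\int(M_sY_s,J_su_s)\,ds+2\int(M_s\dot\theta_sZ,(1-\theta_s)Z_s)\,ds.\tag{5.3}
$$

Likewise $(W^{(3)},Z)=\int(W_s^{(3)},J_su_s)\,ds$. We complete the square by setting

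$$
\Xi_s=W_s^{(3)}+M_sY_s,\qquad l_s=u_s+gJ_s\Xi_s,\qquad \ell^2=\int\|l_s\|_2^2\,ds,\tag{5.4}
$$

which produces $\ell^2-g^2\int(\Xi_s,\dot G_s\Xi_s)\,ds$. Writing $\gamma=g^2\int_1^\Lambda\beta\,ds/s$, we arrive at the identity

$$
{\cal J}=\tfrac g2\|Y\|_4^4+\ell^2-g^2\int(W^{(3)}_s,\dot G_sW_s^{(3)})\,ds+\sum_{i=1}^6{\cal J}_i,\tag{5.5}
$$

where

$$
\begin{aligned}
{\cal J}_2&=2g\int(M_s\dot\theta_sZ,(1-\theta_s)Z_s)\,ds,\\
{\cal J}_3&=2g(W,N(Y))=2g\int(W_s,N'(Y_s)\dot\theta_sZ)\,ds,\\
{\cal J}_4&=-g^2\int_1^\Lambda\left[(M_sY_s,\dot G_sM_sY_s)-(\beta/s)\|Y_s\|_2^2\right]ds,\\
{\cal J}_5&=-2g^2\int_1^\Lambda(\Omega_s,Y_s)\,ds,\qquad\Omega_s=M_s\dot G_sW_s^{(3)}-(\beta/s)W_s,\\
{\cal J}_6&=2\beta g^2\int_1^\Lambda\frac{ds}s\int_s^{4\Lambda}(W_r+Y_r,\dot Y_r)\,dr .
\end{aligned}
$$

*Bounds on the shift.* Put $S=1+\|Y\|_4$ and $\Delta=\ell+gS$. Since $P$, $\theta_s$ and $s\dot\theta_s$ have bounded Schur norms, $\|Y_s\|_4+s\|\dot Y_s\|_4\le CS$. Decompose $Z_s=X_s-gU_s$, with

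$$
U_s=\int_1^s\dot G_rW_r^{(3)}dr,\qquad X_s=\int_1^s(J_rl_r-g\dot G_rM_rY_r)\,dr .
$$

Only $r\in[s/4,s]$ contributes when $\dot\theta_s$ or $1-\theta_s$ acts on these integrals, and $J_r$ has norm $O(r^{-3/2})$ on $L^2$. Hence

$$
s\|\dot\theta_sU\|_p+\|(1-\theta_s)U_s\|_p\le C_ps^{-1/2},\qquad s\|\dot\theta_sX\|_2+\|(1-\theta_s)X_s\|_2\le C\Delta s^{-1}.\tag{5.6}
$$

It follows that $\|\dot Y_s\|_2\le C\Delta s^{-3/2}$ and, on integration, that $\|\theta_sZ\|_*\le C\Delta$. Interpolating (5.6) with $\|\dot\theta_sX\|_4\le CS/s$ gives

$$
\|\dot\theta_sX\|_{28/13}\le C\Delta^{6/7}S^{1/7}s^{-13/7}.\tag{5.7}
$$

*Conditional expectations.* Consider a product of Wick powers of total degree $n$, taken at arbitrary points and at scales at most $s$. By Wick's theorem it is a sum of Wick monomials of degrees $j=n,n-2,\dots$, with coefficients $O(s^{(n-j)/2})$. Let $E_r$ be the expectation conditional on the process up to scale $r\le s$. It replaces each $W_{r'}$ in a Wick monomial by $W_{\min(r,r')}$. Thus, uniformly in the points,

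$$
\|E_r(\text{part of degree }j)\|_p\le C_p\,s^{(n-j)/2}r^{j/2}.\tag{5.8}
$$

Now let ${\cal Q}_s$ be a quadratic form, per unit volume, whose coefficients are such products with $n=4$ and mean zero, integrated against a kernel of Schur norm $O(s^{-3})$. Since $E{\cal Q}_s(\psi)=0$, we have $E{\cal Q}_s(Y_s)=\int_1^sE\,\partial_r{\cal Q}_s(Y_r)\,dr$. Both $Y_r$ and $\dot Y_r$ are adapted, so the coefficients may be conditioned at scale $r$. Only $j=2$ and $j=4$ occur, and Hölder's inequality gives

$$
|E{\cal Q}_s(Y_s)|\le C\int_1^ss^{-3}\,(sr)\,S\,\Delta r^{-3/2}dr\le CS\Delta s^{-3/2}.\tag{5.9}
$$

*The six remainders.* We call a term constant if it is independent of $u$, $\psi$ and $m$.

1. Fields of Wick degrees one and three are orthogonal, so $(W,Z)=\int(W_s,\dot\theta_sX)\,ds=O(\Delta)$. The same argument applies to $(\gamma_1W,Z)$. Thus $|{\cal J}_1|\le C|m|(\Delta+\Delta^2)+Cg^2(\Delta+S^2)$.

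2. In ${\cal J}_2$, the term with two factors $U$ is constant, and the mixed terms are $O(g^2\Delta)$ by (5.6). The term with two factors $X$ is $O(g\Delta^{13/7}S^{1/7})$, by (5.6), (5.7) and Hölder's inequality with exponents $28$, $28/13$ and $2$.

3. In ${\cal J}_3$, the same exponents bound the $X$ term by $Cg\Delta^{6/7}S^{15/7}\int s^{-19/14}ds$. The $U$ term is quadratic in $Y_s$. Its coefficients are products of $W_s$ with $\dot\theta_sU$ and have mean zero, so it is $O(g^2S\Delta)$ by (5.9).

4. The mean of $M_s\dot G_sM_s$ has kernel $4|G_s|^2\dot G_s+2G_s^2\overline{\dot G_s}$, which is $\Sigma_s$. We apply (4.2) to the mean and (5.9) to the fluctuation, obtaining $|{\cal J}_4|\le Cg^2S(\|\psi\|_*+\Delta)$.

5. The field $\Omega_s$ has parts of degrees five, three and one, the last being $(\Sigma_s-\beta/s)W_s$. Equations (4.2) and (5.8), with $\|W_r\|_*\le Cr^{3/4}$, give $\|E_r\Omega_s\|_2\le Cs^{-5/4}r^{3/4}$. In ${\cal J}_5$, the term $(\Omega_s,\psi)$ vanishes and $(\Omega_s,\theta_sU)$ is constant. Also $(\Omega_s,\theta_sX)=\int_1^s(E_r\Omega_s,\dot\theta_rX)\,dr=O(\Delta s^{-5/4})$. So ${\cal J}_5$ is a constant plus $O(g^2\Delta)$.

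6. We have $(W_r,\dot Y_r)=(W_r,\dot\theta_rX)$, so the inner integrand of ${\cal J}_6$ is $O(S\Delta r^{-3/2})$. Hence ${\cal J}_6=O(g^2S\Delta)$.

Let ${\cal V}_0$ be the sum of all the constant terms, including the explicit one in (5.5). For $0<\delta\le\frac14$ and $|m|\le c\delta$, Young's inequality now gives

$$
\left|{\cal J}-{\cal V}_0-\tfrac g2\|Y\|_4^4-\ell^2\right|\le\delta\ell^2+C_\delta\left(g^{7/4}S^4+m^2+g^2\|\psi\|_*^2\right).\tag{5.10}
$$

The power $7/4$ comes from ${\cal J}_3$. The constant $C_\delta$ is independent of $\Lambda$ and $L$.

*Lower bound.* Define $\hat n_\delta=(1-e^{-\delta\hat n})/\delta$. It satisfies

$$
\tfrac12Q\le\hat n_\delta\le\min(\hat n,\delta^{-1}),\qquad \hat n_\delta^{-1}Q\le(\hat n^{-1}+\delta)Q.\tag{5.11}
$$

Put $X^0=\int J_sl_s\,ds$. Cauchy's inequality in each mode gives $\ell^2\ge(X^0,KX^0)\ge(X^0,\hat n_\delta X^0)$. Since $\|Z-X^0\|_2\le CgS$, we obtain $\ell^2\ge(1-\delta)(Z,\hat n_\delta Z)-C_\delta g^2S^2$. Therefore

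$$
{\cal V}-{\cal V}_0\ge\min_{Z=QZ}\left[(1-2\delta)(Z,\hat n_\delta Z)+\tfrac g2(1-C_\delta g^{3/4})\|\psi+Z\|_4^4\right]-C_\delta\left(g^{7/4}+m^2+g^2\|\psi\|_*^2\right),\tag{5.12}
$$

where $Z$ is now deterministic and $g$ is small.

*Upper bound.* For a deterministic $v$, choose $l_s=-gJ_sv$. This determines $u$ recursively, because $\Xi_s$ involves $u_r$ only for $r\le s/2$. We then have $Z=Z^0-g{\cal L}Z$, where

$$
{\cal L}Z=\int\dot G_rM_r\theta_rZ\,dr,\qquad Z^0=-gG_\Lambda v-gU-g\int\dot G_rM_r\psi\,dr .
$$

The successive scales in ${\cal L}^n$ satisfy $r_{j+1}\ge2r_j$, and so $r_j\ge2^{j-1}$. Placing each factor $M$ in $L^{8n}$, we find

$$
\|{\cal L}^nZ^0\|_4\le(Cn)^n2^{-n(n-1)/2}\|Z^0\|_8 .
$$

Summing the series gives $\|Z+gG_\Lambda v\|_4\le CgS_1$, with $S_1=1+\|\psi\|_8+g\|v\|_8$. Hence, by (5.10),

$$
{\cal V}-{\cal V}_0\le\tfrac g2\|\psi-gG_\Lambda v\|_4^4+(1+\delta)g^2(v,G_\Lambda v)+C_\delta\left(g^{7/4}S_1^4+m^2+g^2\|\psi\|_*^2\right).\tag{5.13}
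$$

## 6. Moments of the order parameter

The energy gained from $Z$ in (5.12) is of sixth order in $\psi$, so the quartic energy alone does not show it to be small. We need bounds on higher moments that are uniform in the volume. We obtain them from a weighted estimate for the Langevin equation, a technique familiar in stochastic quantization.$^{18}$

We use LLL units, and write $\langle u,v\rangle={\rm Re}\int\bar uv\,d^2x$. For $\eta\ge0$, $\frac12\le a\le2$ and a planar LLL function $\psi$, define

$$
{\cal E}(\psi)=\min_{Z=QZ}\left[\eta^{-1}\langle Z,\hat n_\delta Z\rangle+\tfrac a2\int|\psi+Z|^4d^2x\right],\tag{6.1}
$$

with $Z=0$ if $\eta=0$. Let $\nu$ be the probability measure proportional to $\exp\{-\int dz\,[{\cal E}(\psi)+(y-1)\langle\psi,\psi\rangle]\}\,d\mu$. We shall prove that

$$
\nu\left[|\psi(x)|^{2p}\right]\le C_p(1+y_-)^p,\tag{6.2}
$$

uniformly in $L$, $\eta$, $a$ and $\delta$.

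Write $Y=\psi+Z$ at the minimum in (6.1). Then $\hat n_\delta Z=-\eta aQN(Y)$. The function ${\cal E}$ is convex and continuously differentiable, with gradient $2aPN(Y)$.

Let $w$ be proportional to $e^{-\alpha\,{\rm dist}(x,x_0)}$ on the cross-section, with $\int w=1$ and $\alpha\le1$. Since $P$ has a gaussian kernel, it is bounded on each $L^p(w)$, and $w^{-1}[w,P]$ has norm $O(\alpha)$ there. The condition for the minimum gives

$$
\langle w\psi,PN(Y)\rangle=\int w|Y|^4+(\eta a)^{-1}\langle wZ,\hat n_\delta Z\rangle+\langle[w,P](Z-\psi),N(Y)\rangle,
$$

the middle term being absent if $\eta=0$. The last term is at most $C\alpha\int w|Y|^4$ in magnitude. For the middle term we use

$$
\langle wZ,\hat n_\delta Z\rangle=\langle w^{1/2}Z,\hat n_\delta w^{1/2}Z\rangle+\tfrac12\langle Z,[w^{1/2},[w^{1/2},\hat n_\delta]]Z\rangle .
$$

Because $Pw^{1/2}Z=[P,w^{1/2}]Z$, the first part is at least $\frac12(1-C\alpha^2)\int w|Z|^2$. The kernel of $e^{-\delta\hat n}$ is bounded by the sum over images of $C\delta^{-1}e^{-\xi_\perp^2/4\delta}$. The second part is therefore at most $C\alpha^2\int w|Z|^2$ in magnitude, uniformly in $\delta$. We fix $\alpha$ so small that

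$$
\langle w\psi,PN(Y)\rangle\ge\tfrac12\int w|Y|^4 .\tag{6.3}
$$

Now consider the Langevin equation

$$
\partial_\tau\psi=\partial_z^2\psi-y\psi-aPN(Y)+\text{white noise}.
$$

This is a finite system of reaction-diffusion equations in one space dimension. Its nonlinear drift is minus the gradient of a convex function of polynomial growth. Such a system has global solutions and preserves its Gibbs measure,$^{19}$ which is $\nu$. Start $\psi$ with law $\nu$. Let $\Gamma$ be the stationary solution of the linear equation with the same noise and with mass $y_1=\max(y,1)$. All pointwise moments of $\Gamma$ are bounded uniformly.

The function $\Theta(z,\tau)=\int w|\psi-\Gamma|^2d^2x$ obeys

$$
\tfrac12(\partial_\tau-\partial_z^2)\Theta\le\langle w(\psi-\Gamma),\,(y_1-y)\psi-aPN(Y)\rangle .
$$

Here $0\le y_1-y\le1+y_-$ and $\int w|\psi|^4\le C\int w|Y|^4$. By (6.3) and Young's inequality,

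$$
(\partial_\tau-\partial_z^2)\Theta+c\,\Theta^2\le C\left[(1+y_-)^2+\int w|\Gamma|^4\right].
$$

Multiply by $\Theta^{p-2}$, with $p\ge3$, and average over $z$, over the noise and over a long time. The term with $\partial_z^2$ is non-negative. The time derivative contributes a non-negative final value and an initial value that disappears in the limit. The average of $\Theta^p$ is thus at most $C_p(1+y_-)^p$.

By stationarity, the same bound holds for $\nu[(\int w|\psi|^2)^p]$. Finally, $\psi=P\psi$ implies $|\psi(x_0,z)|^2\le C\int w|\psi|^2$. This proves (6.2) for $p\ge3$, and hence for all $p$.

## 7. Scaling of the free energy

Absorb ${\cal V}_0$ and the constant dropped before (5.1) into $f_{0,L}$. In LLL units, (3.4) then holds with

$$
\tilde F_L(y)=\min_\nu\left\{{\rm Ent}(\nu)+\nu\left[(y-1)\|\psi\|_2^2+\tilde{\cal V}\right]\right\},\qquad\tilde{\cal V}=\epsilon^{-1/2}({\cal V}-{\cal V}_0).\tag{7.1}
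$$

Put $\eta=\epsilon/(1-2\delta)$ and $a=1-C_\delta\epsilon^{9/8}$. The bounds (5.12) and (5.13) imply

$$
\tilde{\cal V}\ge L^{-3}\int{\cal E}(\psi)\,dz-C_\delta\left[\epsilon^{3/2}y^2+\epsilon^2(1+\|\psi\|_*^2)\right],\tag{7.2}
$$

$$
\tilde{\cal V}\le\tfrac12\|\psi-\epsilon G_\Lambda v\|_4^4+(1+\delta)\epsilon(v,G_\Lambda v)+C_\delta\left[\epsilon^{9/8}S_1^4+\epsilon^{3/2}y^2+\epsilon^2\|\psi\|_*^2\right].\tag{7.3}
$$

In these formulae $S_1=1+\|\psi\|_8+\epsilon\|v\|_8$ and $\|\psi\|_*=\|(1+k^2)^{1/8}\psi\|_2$, while $K=\hat n+\epsilon k^2$ in $G_\Lambda$. The entropy inequality and a gaussian integration give

$$
\tfrac12\nu[\|\psi\|_*^2]\le{\rm Ent}(\nu)-\frac1{4\pi L}\sum_k\ln\left[1-\tfrac12(1+k^2)^{-3/4}\right]\le{\rm Ent}(\nu)+C.\tag{7.4}
$$

*Proof of (A).* Insert (7.2) and (7.4) in (7.1). The coefficient of ${\rm Ent}(\nu)$ becomes $1-C_\delta\epsilon^2$. The resulting functional is minimized by a measure $\nu_*$ of the kind treated in section 6, with $y-1$, $\eta$ and $a$ altered by factors $1+O(\epsilon^2)$. Thus $\nu_*$ satisfies (6.2). Comparison with the trial measure $\mu$ shows that ${\rm Ent}(\nu_*)\le C(1+|y|)^2$.

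Convexity gives $\frac12\|\psi+Z\|_4^4\ge\frac12\|\psi\|_4^4+2(N(\psi),Z)$. Minimizing over $Z$ and using (5.11), we find

$$
L^{-3}\int{\cal E}\,dz\ge\tfrac a2\|\psi\|_4^4-\eta a^2\left({\cal R}+\delta\|\psi\|_6^6\right).
$$

Since ${\cal R}\le\|\psi\|_6^6$, it follows that

$$
\tilde F_L\ge{\cal F}_y(\nu_*)-\epsilon\,\nu_*[{\cal R}]-C\delta\epsilon(1+y_-)^3-C_\delta\left[\epsilon^{9/8}(1+y_-)^2+\epsilon^{3/2}y^2\right].\tag{7.5}
$$

Taking $\delta=\frac14$, and using ${\cal F}_y(\nu_*)\ge F_L$ and (6.2), gives the lower half of (3.5). For the upper half, use (7.3) with $v=0$, and take the Gibbs measure of (3.1) as the trial measure in (7.1). It satisfies (6.2), being the case $\eta=0$, $a=1$, and it obeys the same entropy bound as $\nu_*$.

*Proof of (B).* Fix $y$ and $\delta$, and let $\epsilon_j\to0$. Choose increasing $L_j$ so that $|\tilde F_{L_j}-\tilde F|$ and $|F_{L_j}-F|$ are at most $\epsilon_j^2$ at this $y$. By (3.5), (6.2) and (7.5), the corresponding measures $\nu_*$ form an equilibrium sequence. Then (7.5) and (3.3) give

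$$
\liminf_j\,(\tilde F-F)/\epsilon_j\ge-R(y)-C\delta(1+y_-)^3 ,
$$

and we let $\delta\to0$.

Conversely, take any equilibrium sequence $\nu_L$ as trial measures. Their entropies are bounded, and hence so is $\nu_L[\|\psi\|_*^2]$. Setting $v=N(\psi)$ in (7.3) and expanding the quartic term, we obtain, uniformly in $L$,

$$
\tilde F_L\le{\cal F}_y(\nu_L)-(1-\delta)\epsilon\,\nu_L[(N,G_\Lambda N)]+O(\epsilon^{9/8}).\tag{7.6}
$$

The multiplier $G_\Lambda-\hat n^{-1}Q$ is bounded by 1. For any $k_0$, it tends to zero as $\epsilon\to0$ and $\Lambda\to\infty$, uniformly in $\hat n$ and in $|k|\le k_0$.

To control larger $k$, put $\psi_<=\sigma(9k^2/k_0^2)\psi$. Then $N(\psi_<)$ contains only $|k|\le k_0$, and

$$
\|N(\psi)-N(\psi_<)\|_2^2\le C\|\psi-\psi_<\|_2\,\|\psi\|_{10}^5\le Ck_0^{-1/4}\|\psi\|_*\|\psi\|_{10}^5 .
$$

The $\nu_L$-average of this is $O(k_0^{-1/4})$. We may therefore replace $(N,G_\Lambda N)$ by ${\cal R}$ in (7.6), at a cost $o(\epsilon)$ uniform in $L$. Taking $L\to\infty$, then $\epsilon\to0$, then $\delta\to0$, and finally the supremum over equilibrium sequences, gives $\limsup(\tilde F-F)/\epsilon\le-R(y)$. This proves (3.6).

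*Proof of (C).* The density $\rho=|\psi|^2$ of an LLL function satisfies $\rho\nabla_\perp^2\rho-|\nabla_\perp\rho|^2=-\rho^2$. Multiplying by $\rho$ and integrating gives $\int\rho|\nabla_\perp\rho|^2=\frac13\int\rho^3$. Since $\hat n\psi=0$, the left side equals $\langle\rho\psi,\hat n\rho\psi\rangle$. We thus have the sum rule

$$
(N,\hat nN)=\tfrac13\|\psi\|_6^6 .\tag{7.7}
$$

The kernel of $P$ bounds the transverse covariant derivatives of $\psi$ in $L^6$, so $(N,\hat n^2N)\le C\|\psi\|_6^6$. Hölder's inequality gives $(N,\hat nN)^3\le{\cal R}\,(N,\hat n^2N)^2$. Together with $\hat n^{-1}Q\le\hat n$, these show that

$$
c\|\psi\|_6^6\le{\cal R}\le\tfrac13\|\psi\|_6^6 .\tag{7.8}
$$

For an equilibrium sequence and any $y'>y$, the inequality ${\cal F}_{y'}(\nu_L)\ge F_L(y')$ bounds $\nu_L[\|\psi\|_2^2]$ from below. With (7.8) and Jensen's inequality, it gives

$$
R(y)\ge c\left[\frac{F(y')-F(y)}{y'-y}\right]^3.\tag{7.9}
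$$

Dropping the quartic term shows that $F(y')\ge(\sqrt{y'}-1)/4\pi$ for $y'>0$. Taking $y'$ large therefore gives $R(y)>0$.

A gaussian trial measure with covariance $P/(k^2+\tilde y)$ has mean density $\bar\rho=1/(8\pi\sqrt{\tilde y})$, and yields

$$
F(y)\le(y-\tilde y)\bar\rho+\bar\rho^2+(\sqrt{\tilde y}-1)/4\pi.\tag{7.10}
$$

For large negative $y$, the choice $\bar\rho=|y|/2$ gives $F(y)\le C-y^2/4$. Then (7.9) with $y'=1$ gives $R\ge c|y|^3$. The upper bound on $R$ follows from (A) and (B).

## 8. Scaling of the entropy and specific heat

The entropy is proportional to $-\partial f/\partial t$, and (3.4) gives

$$
\frac{\partial f}{\partial t}=I+b(\lambda b)^{-1/3}\tilde F'(y).\tag{8.1}
$$

Both $\tilde F$ and $F$ are concave, so (A) implies that $\tilde F'\to F'$ wherever $F$ is differentiable. For the specific heat, (A), (B) and dominated convergence give

$$
-\lambda\frac{\partial^2f}{\partial t^2}=-F''(y)+\epsilon R''(y)+o(\epsilon).\tag{8.2}
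$$

This holds after averaging over $y$ with any fixed smooth resolution function of compact support.

The LLL model is believed to have a first-order melting transition,$^{13}$ at which $F'$ falls by an amount $j$ at some $y_m$. Suppose that it does. Comparing difference quotients on either side of $y_m$, and using concavity and (A), we find for $0<h\le1$ that

$$
\tilde F'(y_m-h)-\tilde F'(y_m+h)\ge j-O(\epsilon/h).\tag{8.3}
$$

In the full model, any prescribed fraction of the LLL latent heat is therefore released within an interval $O(\lambda^{4/3}b^{1/3})$ in $t$ around the line $m=y_m(\lambda b)^{2/3}$. This does not by itself show that the transition remains sharp.

## 9. Comparison with earlier estimates and experiment

Expanding the Hartree equation of Ref. 5 at high field gives a shift like the third term of (2.6), followed by a correction of order $\epsilon^{3/2}$. The shift has half our coefficient, because the self-consistency condition used there gives $\lambda I$ in place of $2\lambda I$. The shift itself is familiar from gaussian and one-loop calculations.$^{8,11,12}$ What (A) adds is that it accounts exactly for the whole deviation from scaling at order $B^{-1/6}$. The next term, $-\epsilon R$, has no Hartree counterpart.

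Evaluated on the Abrikosov lattice, ${\cal R}$ gives the first mean-field correction found by Li and Rosenstein.$^{12}$ Equation (3.6) extends that correction to every $y$, including the strongly fluctuating liquid and the melting point.

Nor can this term be absorbed by renormalizing the LLL model. Changes of order $\epsilon$ in the origin and scale of $y$, in the amplitude of $F$ and in a linear background produce only combinations of $1$, $y$, $F$, $F'$ and $yF'$. All of these are $O(y^2)$ as $y\to-\infty$, whereas $R$ grows as $|y|^3$.

The remaining estimates in this section are indicative only, and are not part of what has been proved. With the usual identifications $b=4\pi B/\Phi_0$ and $\lambda=8\pi^2\kappa^2\mu_0k_BT_c/\Phi_0^2$, we have

$$
\epsilon^3=16\pi^2B_*/B,\qquad B_*=\pi(\kappa^2\mu_0k_BT_c)^2/\Phi_0^3 .\tag{9.1}
$$

The values $T_c=92$ K and $\kappa=100$ used for YBaCuO in Ref. 5 give $B_*\approx0.09$ T.

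In a gaussian state, $N$ has weight $2^{-n}\bar\rho^3$ in each level $n\ge1$, so that $R\approx\bar\rho^3\ln2$. At $y=0$, the optimal state in (7.10) has $\tilde y=2\bar\rho=(4\pi)^{-2/3}$. The shift in $y$, as a fraction of $\tilde y$, is then $1.46(B_*/B)^{1/6}$, which is still 45% at 100 T. This slow decay is what makes the criterion of Ref. 5 so demanding, but it affects only the position of $T_{c2}(B)$.

The true violation of scaling, as a fraction of the quartic energy $\bar\rho^2$, is $\frac12(B_*/B)^{1/3}\ln2$, or about 10% at 4 T. This is compatible with the onset of LLL scaling near 3 T quoted in Ref. 13, although $B_*$ is very sensitive to $\kappa$ and to anisotropy.

## 10. Conclusions

The temperature-dependent free energy of the three-dimensional Ginzburg-Landau-Wilson model takes the LLL scaling form throughout the region $\lambda^2\ll2eB$, $|m|\ll2eB$, uniformly in the cutoff. This establishes for the exact model the high-field crossover proposed in Ref. 5. It also extends it to the low-temperature side, where (3.5) gives a relative error $O(|m|/eB)$. The leading correction is $-(\lambda^2/2eB)^{1/3}R(y)$, with $R$ strictly positive and determined by the LLL model alone.

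We have not evaluated the constant in (3.5), and $F$ and $R$ are not known in closed form. We have also not analysed the field dependence of the background $f_{0,L}$, which would be needed for the magnetization. Transport, fluctuations of the vector potential and the low-field critical region lie outside these results.
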